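# Bounded Correction to Two Dimensional Surface Roughness for Dissociative Dimer Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dissociative dimer dynamics forces a crystal surface to occupy each height level an even number of times. Lee and den Nijs predicted that in two dimensions this lowers the squared width by a term of order $\log\log L$. We prove that no such term exists in the discrete Gaussian model on an $L\times L$ lattice with pinned edges. At every temperature, the constrained and unconstrained squared widths differ by an amount bounded uniformly in $L$. The same holds for softened constraints and for self-flattening surfaces. The roughening temperature is unchanged.

## I. Introduction

A conservation law that leaves no local trace can still decide how rough a surface is. When particles attach and detach only in horizontal pairs, and may change partners in between, every height level stays occupied an even number of times. In one dimension this lowers the roughness exponent from $1/2$ to $1/3$ [1].

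Lee and den Nijs [2] carried the question to two dimensions. From a healing argument, a saddle point calculation and simulations up to $L=64$, they concluded that

$$W^2\simeq\frac1{2\pi K_G}\log\frac{L}{(\log L)^{1/4}},\tag{1}$$

where $K_G$ is the effective stiffness. This lies below the unconstrained value by $(8\pi K_G)^{-1}\log\log L$. They predicted the same for softened constraints, with fugacity $-1\le z<1$. Kim, Yoon and Park [3] then simulated self-flattening surfaces, which correspond to $z=0$, and saw only a constant shift (see also [4]). They left the conflict with $z=-1$ unexplained. We know of no proof of either behavior.

In this paper we prove that the shift is bounded for all these values of $z$, the dimer point included. We keep the integer heights and the exact constraint. Our tools are the correlation inequality of Lammers and Ott [5], Lupu's cable construction [6], and the crossing theorem of Köhler-Schindler and Tassion [7]. Lammers [8] earlier developed a crossing theory for integer heights, and real-valued level sets are treated in [9]. We also borrow the subdivision argument of Dekking and Host [10], and Bramson and Zeitouni's idea of excluding flat stretches from the tail of a maximum [11].

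Section II states the result and Sec. III collects inequalities. Sections IV–VI control level set crossings, fluctuations of the width, and the maximum height of the free surface. Section VII restores the constraint and completes the proof. Section VIII locates the error behind Eq. (1), Sec. IX treats the roughening transition, and Sec. X is a summary.

## II. Dissociative dimer dynamics

Let $L$ be even and $\Lambda=\{1,\dots,L\}^2$. The heights $h_x$ are integers and vanish outside $\Lambda$. The free surface has the law

$$\mu(h)\propto\exp\Big[-\frac K2\sum_{\langle x,y\rangle}(h_x-h_y)^2\Big].\tag{2}$$

Let $v_j$ count the sites of $\Lambda$ at height $j$. We multiply $\mu$ by one of the weights

$$\Omega=\prod_j\frac{1+z^{v_j}}2\quad(-1\le z<1),\qquad\text{or}\qquad\Omega=e^{-\beta(h_{\max}-h_{\min})}\quad(\beta>0).\tag{3}$$

Here $0^0=1$, and the extremes include the boundary value zero. At $z=-1$ the first weight is the evenness constraint, which defines the dimer equilibrium state as in [2]. The second is the self-flattening weight of [3].

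All mean heights vanish by symmetry. With $w^2=L^{-2}\sum_xh_x^2$, the squared widths are $W^2=\mu(w^2)$ and $W_\Omega^2=\mu(\Omega w^2)/\mu(\Omega)$.

**Theorem.** *For every $K>0$ and each weight in Eq. (3), there is a constant $C$ such that*

$$|W_\Omega^2-W^2|\le C\qquad\text{for all even }L.\tag{4}$$

*Moreover, the weighted law of the heights on the odd sublattice has a density, relative to their free law, whose $L^p$ norm is bounded uniformly in $L$ for every $p<\infty$.*

The intuition is that each occupied level costs a factor $1/2$. The constraint therefore presses only on the highest and lowest points, with a force of order one. Such a force should bend only the longest wavelengths, and only by a bounded amount.

Below, $c$ and $C$ are positive constants that may depend on $K$, $z$ and $\beta$. Distances are in the maximum norm, and $Q_n=[-2^n,2^n]^2\cap\mathbb Z^2$.

## III. Correlation inequalities

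A *domain* $D$ is a finite set of sites with a stiffness $\kappa_e\ge K$ on each bond $e$ leaving it. Given real boundary values $\xi_e$, such a bond with inner end $y$ has energy $\frac12\kappa_e(h_y-\xi_e)^2$. We call the Gibbs measure $\mu_D^\xi$, and omit $\xi$ when it is zero. Ordinary sets have $\kappa_e=K$.

Write $D\preceq D'$ if $\mu_D$ arises from $\mu_{D'}$ through a factor $\prod_xe^{-\lambda_xh_x^2}$ with $\lambda_x\in[0,\infty]$. For ordinary sets this is inclusion. For nonnegative functions, write $f\triangleright g$ if $f(h)g(h')\le f(h\vee h')g(h\wedge h')$ for all $h,h'$.

**(a)** The heights and boundary values jointly satisfy the FKG lattice condition. By the four functions theorem [12], $\mu_D^\xi(f)/\mu_D^\xi(g)$ is nondecreasing in $\xi$ when $f\triangleright g$. A constant integer boundary value just shifts the field.

**(b)** The field $|h|$ satisfies the FKG lattice condition under $\mu_D$, and increases stochastically with nonnegative boundary values [5]. Hence, for functions of $|h|$ with $f\triangleright g$, the ratio $\mu_D(f)/\mu_D(g)$ is nondecreasing in $D$. Taking $g=1$ shows that $|h|$ increases stochastically with $D$.

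**(c)** For a linear functional $X$, we have $\mu_D(e^X)\le e^{\sigma^2/2}$, where $\sigma^2$ is its variance for real-valued heights with the same energy [13]. In a square of side $L$ this gives, for every $B>0$,

$$\mu_D(\max|h|>A)\le(2L)^{C_B}e^{-BA}.\tag{5}$$

**(d)** If $|\xi|\le A$ with $A$ an integer, then

$$\mu_D(h_x^2)\le\mu_D^\xi(h_x^2)\le\mu_D(h_x^2)+A^2.\tag{6}$$

This follows from Ginibre's duplication method; compare [14]. Write the Boltzmann weight as $e^{-H(h)+b\cdot h}$, with $H$ quadratic, and take two copies with fields $b,b'$. Their sum and difference run independently over a common coset $\pi+2\mathbb Z^D$. So the difference of the two second moments is a positive multiple of

$$\sum_\pi\Phi_\pi\Big(\frac{b+b'}2\Big)\Phi_\pi\Big(\frac{b-b'}2\Big),\qquad\Phi_\pi(f)=\sum_{u\in\pi+2\mathbb Z^D}u_xe^{-H(u)/2+f\cdot u}.$$

For $b'=0$ this is a sum of squares, which gives the lower bound. For $f\ge0$, symmetry and FKG on the coset give $\Phi_\pi(f)\ge0$. The upper bound follows by letting $b$ come from the constant boundary value $A$, and $b'$ from $\xi$.

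*Cables.* Join neighboring heights by independent Brownian bridges of duration $1/K$. For an integer $A\ge0$, an *$A$-bond* is a bond whose cable does not vanish and whose two ends have $|h|>A$. These bonds form *$A$-clusters*.

Given $|h|$, the signs form an Ising model with couplings $K|h_x||h_y|$, and the 0-bonds are its Fortuin–Kasteleyn representation [6]. Together with (b), this shows that the $A$-bonds are positively associated and increase stochastically with the domain.

*Explorations.* To explore a set $U$ with a window $I\ni0$, first reveal the field outside $U$. From each revealed site with height outside $I$, follow every cable until it enters $I$. If it reaches its other end first, reveal that site and continue.

By the strong Markov property, the unrevealed heights have the law $\mu_D^\xi$, with $D\preceq U$ and $\xi\in I$. A cable stopped with time $u$ remaining has stiffness $1/u\ge K$. For $I=[-A,A]$, the exploration enters $U$ only along $A$-clusters.

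## IV. Level set crossings

Let $\Lambda'$ be a subset of a square of side $L$, and let $1\le r\le L$. Let $\mathcal C(A,r)$ be the event that some $A$-cluster has diameter at least $r$. We prove that, for all $B,\epsilon>0$,

$$\mu_{\Lambda'}(\mathcal C(A,r))\le(2L/r)^{C_B}e^{-BA},\tag{7}$$

$$\mu_{\Lambda'}(\mathcal C(0,\epsilon L))\le1-c_\epsilon.\tag{8}$$

For bounded $r$, Eq. (7) follows from Eq. (5). For bounded $L$, Eq. (8) is trivial.

We use Theorem 1 of [7]. Consider a positively associated bond percolation that is invariant under the symmetries of $\mathbb Z^2$. If a rectangle is crossed the short way with probability $p$, it is crossed the long way with probability at least $\psi(p)$, where $\psi$ depends only on the aspect ratio. We need the explicit $\psi$ constructed in that proof. It is built from finitely many products and maps $p\mapsto1-(1-p)^{1/k}$, so $\psi(p)\ge cp^C$.

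Gluing four crossings, a short crossing probability $p$ for $2\rho\times6\rho$ rectangles gives probability at least $cp^C$ for a circuit in the annulus of radii $\rho$ and $3\rho$.

*An invariant surface.* Fix $N\ge L$. Mark each site $y\in\mathbb Z^2$ independently with probability $1-e^{-2/N^2}$, and pin the boundary of $y+[-N,N]^2$ to zero for each mark.

Tile the plane by $N\times N$ blocks. An unpinned component of diameter above $2N$ meets only unmarked blocks. Since $3e^{-2}<1$, path counting shows that the component of a given site has diameter above $uN$ with probability at most $Ce^{-cu}$.

Put independent free surfaces on the components, and call the resulting law $P$. Given the marks, the $A$-bonds are associated, and they decrease as marks are added. They are therefore associated under $P$, and they are also invariant. With probability at least $e^{-CL/N}$ the square containing $\Lambda'$ has no pinned site, and then they dominate the $A$-bonds of $\mu_{\Lambda'}$.

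Let $p_A$ be the short crossing probability of $A$-bonds under $P$, with $\rho\le N/100$. A circuit of $A$-bonds in the annulus has one sign and encloses no pinned site. Condition on the marks and on the outermost circuit with $h>A$. By (a) and symmetry, the mean height of the inner square is then at least $A$ with probability at least $1/2$. Applying (c) to that mean,

$$cp_A^C\le4\exp\Big[-\frac{cA^2}{\log(2uN/\rho)}\Big]+Ce^{-cu}.$$

The choice $u=1+A^2$ gives, for every $B$,

$$p_A\le(2N/\rho)^{C_B}e^{-BA}.\tag{9}$$

Take $N=L$ and $\rho=\lfloor r/100\rfloor$. A cluster of diameter $r$ crosses one of $C(L/r)^2$ rectangles the short way. This proves Eq. (7).

*Sign clusters.* Now take $N=ML$ and $\rho=\lfloor\epsilon L/100\rfloor$, with $\epsilon\le1$. Let $X_a$ be the event that a fixed square of side $2\rho$ is crossed in both directions by cables avoiding the integer level $a$. By (b), applied to $h-a$, we have $P(X_0)\le P(X_a)$.

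Any two such crosses share a site. So if the cross for $a$ lies above $a$, the cross for $a+1$ lies above $a+1$. Hence, if $X_a$ holds for all $|a|\le A$, the square is crossed by $A$-bonds. By Eq. (9), this has probability at most $1/2$ for some $A\le C_\epsilon\log2M$. It follows that $P(X_0^c)\ge1/(4A+2)$.

On $X_0^c$ there is a dual crossing. Apply the crossing theorem to the dual bonds, and combine $C_\epsilon$ dual circuits by FKG. With probability at least $(c/A)^{C_\epsilon}$, the square of side $L$ then contains no 0-cluster of diameter $\epsilon L$. For large fixed $M$, this is more than twice the probability $C/M$ that the square contains a pinned site. Domination gives Eq. (8).

## V. Fluctuations of the width

We prove that

$$\operatorname{Var}_\mu(w^2)\le C.\tag{10}$$

Choose $n$ with $2^{n-1}<L\le2^n$, and fix $x\in\Lambda$. Put $B_i=(x+Q_{n-i})\cap\Lambda$, $V_i=\mu_{B_i}(h_x^2)$ and $V=\mu(h_x^2)$.

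At stage $i$, explore $B_i$ with window $[-ai,ai]$. The stage succeeds if it reveals no site of $\Lambda$ within distance one of $B_{i+1}$. By Eq. (7), it fails with probability at most $Ce^{-i}$ when $a$ is a large integer. Its outcome is determined by the field outside $B_{i+1}$.

Run the stages $i=t,\dots,n-3$, with $t\ge1$, and stop at the first success $I$. Let $Y_x$ be the conditional mean of $h_x^2$ at that moment. By (b) and Eq. (6),

$$V_{I+1}\le Y_x\le V_I+a^2I^2.$$

If all stages fail, reveal everything. This case has probability at most $Ce^{-n}$, so by (c) its contribution to the first two moments is bounded.

Averaging gives $V-V_t\le Ct^2$ for every $t\ge1$; for $t>n-3$ this is immediate from (c). Inserting this bound above gives $|Y_x-V|\le CI^2$ on success. By Jensen's inequality,

$$\big\|\mu(h_x^2\mid h\text{ outside }B_t)-V\big\|_2\le Ct^2.$$

For $x\ne y$, their boxes $B_t$ are disjoint and nonadjacent for some $t\le C\log(2L/|x-y|)$. The two heights are independent given the field outside both boxes. Therefore

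$$|\operatorname{Cov}(h_x^2,h_y^2)|\le C\log^4(2L/|x-y|).$$

The diagonal terms are at most $C\log^2L$. Averaging over $x$ and $y$ proves Eq. (10).

## VI. Growth of the maximum height

To break ties, attach independent uniform variables $U_x\in[0,1]$ to the sites. For real $k$, let $\tau_n(k)$ be the probability under $\mu_{Q_n}$ that $\max_x(|h_x|+U_x)>k$. Define $m_n$ by $\tau_n(m_n)=1/2$. We prove that

$$m_{n+1}\le m_n+C.\tag{11}$$

The sequence $m_n$ increases to infinity, and $m_n\le C(n+1)$ by Eq. (5). We may assume that $n$ is large, so that $m_{n-1}\ge1$.

*Comparison of scales.* For integers $t\ge1$ and $A\ge0$,

$$\tau_n(m_{n+t})\le C4^{-t},\tag{12}$$

$$\tau_{n+t}(k+A)\le C4^t\tau_n(k)+2^{Ct}e^{-A},\tag{13}$$

$$1-\tau_{n+2}(m_{n-1})\ge c.\tag{14}$$

Equation (12) holds because, by (b), $|h|$ in $Q_{n+t}$ dominates $c4^t$ independent copies on $Q_n$.

For Eq. (13), cover $Q_{n+t}$ by $C4^t$ translates of $Q_{n-1}$. Explore the concentric translates of $Q_n$ with window $[-A,A]$, and use Eq. (7), (a) and (b).

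For Eq. (14), cover $Q_{n+2}$ by translates of $Q_{n-2}$. Explore the concentric translates of $Q_{n-1}$ with window $\{0\}$. By Eq. (8) and (b), each small square stays below $m_{n-1}$ with probability at least $c$. FKG combines these events.

*First exceedances.* Order the sites lexicographically, and say that $y$ exceeds $k$ if $h_y+U_y>k$. Let $T_{D,x}^\xi(k)$ be the probability that $x$ is the first site of $D$ to exceed $k$. Put $T_n=T_{Q_n,0}$.

Averaging over $U$ gives a product of the weights $1-F(k-h_x)$ and $F(k-h_y)$, $y<x$, where $F$ is the uniform distribution function. Both $F$ and $1-F$ are log-concave, so the weight at a higher level is $\triangleright$ the weight at a lower one. By (a), for integers $A$ and $d\ge0$, and $\xi\le A$,

$$\frac{T_{D,x}^\xi(k+d)}{T_{D,x}^\xi(k)}\le\frac{T_{D,x}(k+d-A)}{T_{D,x}(k-A)}.\tag{15}$$

In particular, $T_{D,x}$ is log-concave along each progression $k+\mathbb Z$.

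Suppose that $D\preceq D'$, that $D'$ lies in a translate of $Q_{n+2}$, and that $k\ge m_{n-1}$. Then

$$T_{D,x}(k)\le CT_{D',x}(k),\qquad\frac{T_{D,x}(k+d)}{T_{D,x}(k)}\le C\frac{T_{D',x}(k+d)}{T_{D',x}(k)}.\tag{16}$$

To see this, define $\pi(k)$ like $T(k)$, but with $|h|$ in place of $h$. Let $q(k)$ be $\pi(k)$ divided by the probability that $|h_y|+U_y\le k$ for all $y<x$. By (b), both $q(k)$ and $\pi(k+d)/\pi(k)$ increase with the domain. By Eq. (14), $\pi\le q\le C\pi$. Symmetry gives $\pi\le2T$, while FKG for $h$ and Eq. (14) give $\pi\ge cT$. This proves Eq. (16).

Summing over the position of the first exceedance now gives

$$c\,\tau_{n-1}(k)\le4^nT_n(k)\le C\tau_{n+1}(k)\qquad(k\ge m_{n-1}).\tag{17}$$

*Plateaus.* Fix a large integer $s$, and then a small $\delta>0$, as specified below. For an integer $J$, call $(n,J,\theta)$ a *plateau* if

$$T_n(k-1)\le e^\theta T_n(k)\qquad\text{for all real }k\le m_{n+s}+J.$$

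Applying Eqs. (16) and (17) at scale $n+s+1$, a plateau satisfies

$$\tau_{n+s+2}(m_{n+s}+J)\ge ce^{-\theta J}.\tag{18}$$

We show that a long plateau with $\theta\le\delta/20$ produces a longer one at a smaller scale. Put $a=\lfloor J/5\rfloor$, $t=\lfloor\delta a\rfloor$ and $j=n-t$, and suppose that $t\le n/2$. Take $k\in[m_{n+s}+3a,\,m_{n+s}+3a+1]$, and set

$$S(k)=\sum_{x\in Q_n}T_{Q_{n+1},x}(k).$$

Equations (16) and (17) give $S(k)\ge c\tau_{n-1}(k)$. Equations (13) and (18) bound the latter from below. Equation (16) also transfers the slow decay of $T_n$ to each term of $S$. For large $J$ we obtain

$$S(k)\ge c_se^{-\theta J},\qquad S(k-a)\le Ce^{\theta a}S(k).\tag{19}$$

For each $x\in Q_n$, let $D_x$ be the domain left by exploring $x+Q_j$ with window $[-a,a]$. Split the event that $x$ is the first site to exceed $k$ into three cases.

1. The event $\mathcal C(a,2^{j-5})$ occurs. Summed over $x$, this contributes at most $2^{Ct}e^{-a}$, which is below $S(k)/4$ for small $\delta$ and large $J$. In the other two cases, $D_x$ contains $x+Q_{j-1}$.

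2. No site outside $D_x$ exceeds $k-a$. Condition on the exploration and apply Eqs. (15) and (16). The total contribution is at most
$$C\,\frac{T_j(k-a)}{T_j(k-2a)}\,S(k-a).$$

3. Some site outside $x+Q_{j-1}$ exceeds $k-a$. Cover that region by $C4^t$ squares $y+Q_{j-3}$ centered in it, and explore each $y+Q_{j-2}$ separately with window $[-a,a]$. In the remaining domain, an exceedance of $k-a$ is increasing and has probability at most $\tau_j(k-2a)$. The event that $x$ is first is decreasing there. By FKG and Eq. (12), the total is at most
$$C4^t\tau_j(k-2a)S(k)\le C4^{-s}S(k).$$
We choose $s$ to make this at most $S(k)/4$.

Adding the three cases and using Eq. (19) gives

$$T_j(k-2a)\le Ce^{\theta a}T_j(k-a).$$

Here $k$ ranges over a unit interval. Log-concavity therefore gives $T_j(k'-1)\le e^{\theta'}T_j(k')$ for all real $k'\le m_{n+s}+a+1$, with $\theta'=\theta+C/a$. So $(j,J',\theta')$ is a plateau, where $J'=\lceil m_{n+s}-m_{j+s}\rceil$.

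For this new plateau, Eqs. (18) and (12) give $ce^{-\theta'J'}\le C4^{-t}$. Thus $J'\ge t/\theta'\ge2J$, provided that $J$ is large and $\theta'\le\delta/20$.

Now start from a plateau with $\theta\le\delta/40$ and $J$ large, and iterate. The lengths at least double, so the increments $C/a$ sum to less than $\delta/40$. Eventually $t>n/2$, and hence $n\le\delta J$. At that point Eq. (18) gives $\tau_{n+s+2}(J)\ge ce^{-J/20}$, while Eq. (5) gives $\tau_{n+s+2}(J)\le C_s2^{Cn}e^{-J}$. These are incompatible for small $\delta$ and large $J$. So no such starting plateau exists.

Finally, suppose that $\Delta=m_{n+s+1}-m_{n+s}$ is large. By Eqs. (13) and (17), $4^nT_n(k)$ lies between two positive constants throughout $[m_{n+s},\,m_{n+s+1}-C_s]$. Log-concavity then gives a plateau with $J=\lfloor\Delta/3\rfloor$ and $\theta=C_s/J$. Hence $\Delta$ is bounded, which proves Eq. (11).

## VII. Surface roughness in random media

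Return to $\Lambda$, with $2^{n-1}<L\le2^n$, and put $m=\lceil m_n\rceil$. Then $m\le C\log L$ and $\mu(\max|h|\le m)\ge1/2$. As in [1,2], write the first weight as an average over independent fair variables $c_j\in\{0,1\}$:

$$\Omega=\mathbb E_c\prod_{x\in\Lambda}z^{c_{h_x}}.$$

*Lower bound.* The kernel $e^{-K(u-v)^2/2}$ is positive definite, so $\mu$ is reflection positive across the midline of $\Lambda$. Hence $\mu\big(\prod_xz^{c_{h_x}}\mathbf 1_{|h_x|\le m}\big)\ge0$ for every $c$. Keeping only those $c$ that vanish on $[-m,m]$ gives

$$\mu(\Omega)\ge4^{-m-1}.\tag{20}$$

*Upper bound.* Given the odd sublattice, the even heights are independent. Their laws are $p_x(j)\propto e^{-2K(j-\bar h_x)^2}$, where $\bar h_x$ is the mean of the four neighbors. Define

$$\Gamma_j=\sum_{x\in\Lambda\text{ even}}\min\{p_x(j),p_x(j+1)\}.$$

Fix $c$, and let $P_0,P_1$ be the conditional probabilities of $c_{h_x}=0,1$. Each is at least half the sum of $\min\{p_x(j),p_x(j+1)\}$ over the $j$ with $c_j\ne c_{j+1}$. Also,

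$$|P_0+zP_1|\le1-2\gamma\min(P_0,P_1),\qquad\gamma=\tfrac12\min(1,1-z).$$

The events $c_j\ne c_{j+1}$ are independent and have probability $1/2$. Therefore

$$\mu(\Omega\mid\text{odd})\le4^{-m}\prod_{j=-m}^{m-1}\big(1+e^{-\gamma\Gamma_j}\big).\tag{21}$$

*Levels below the maximum.* We claim that, for every $B$ and all $1\le s\le m$,

$$\mu(\Gamma_{m-s}\le s^{3/2})\le C_Be^{-Bs}.\tag{22}$$

We may take $s$ large. Put $j=m-s$, $A=\lfloor s/2\rfloor$, $i=n-\lceil\log_2s\rceil-4$ and $N=2^{i-3}$. Note that $N\ge cL/\log L$. By Eq. (7), the event $\mathcal C(A,N)$ can be discarded. Two cases remain.

Suppose first that some nearest neighbor cluster of $\{h>j\}$ has diameter at least $N$. Its boundary contains a self-avoiding dual path of length $N$. Call a bond steep if its height difference exceeds $g$. By (c), any $k$ given bonds are all steep with probability at most $(2e^{-Kg^2/2})^k$.

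There are at most $CL^23^N$ paths. For large fixed $g$, except with probability $CL^2e^{-N}$, each has at least half its bonds farther than three from every steep bond. This gives $cN$ even sites of $\Lambda$ with $|\bar h_x-j|\le Cg$. So $\Gamma_j\ge cN>s^{3/2}$. The exceptional probability is below $C_Be^{-Bs}$, because $s\le C\log L$.

Suppose next that all these clusters are smaller. Place $s^2$ nonadjacent translates of $Q_i$ in $\Lambda$, and explore their union with window $[-A,j]$. Make one change to the rule: at a site above $j$, reveal all its neighbors. The exploration can follow a cluster above $j$ and then an $A$-cluster below $-A$, but there it stops.

Each square thus retains a domain $D$ containing its central $Q_{i-1}$. The boundary values lie in $[-A,j]$, and the revealed neighbors of $D$ have heights at most $j$. Given the exploration, the squares are independent.

By Eq. (11), $j+A+1\le m_{i-2}$ for large $s$. The domain $D$ contains translates of $Q_{i-2}$ of both parities. By (a), (b) and symmetry, some even site of $D$ therefore has height above $j$ with probability at least $\frac14\tau_{i-2}(j+A+1)\ge\frac18$.

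Condition on the first such site $x$, and on the earlier even heights. Raise those heights and the boundary values to $j$ using (a), and then enlarge the domain using (b). For each neighbor $y$ of $x$, this bounds the conditional mean of $(h_y-j)_+$ by

$$\mu_{\Lambda\setminus\{x-(2,0)\}}\big(|h_y|\;\big|\;h_x\ne0\big)\le C.$$

The last bound holds by (c), since $y$ is within three steps of a pinned site and $h_x\ne0$ has probability at least $c$.

Call an even site a *witness* if $h_x>j$ and $\bar h_x\le j+b$. By Markov's inequality, for a suitable constant $b$ each square contains a witness with probability at least $1/16$. So there are at least $s^2/32$ witnesses, except with probability $e^{-cs^2}$.

On the other hand, given the odd sublattice, sites are witnesses independently. The explicit form of $p_x$ bounds the probability for $x$ by $C\min\{p_x(j),p_x(j+1)\}$. When $\Gamma_j\le s^{3/2}$, the conditional probability of $s^2/32$ witnesses is thus at most $\exp(Cs^{3/2}-s^2/32)$. This proves Eq. (22).

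*The density.* Let $Y=\mu(\Omega\mid\text{odd})/\mu(\Omega)$. Let $s^*$ be the largest $s\le m$ with $\min(\Gamma_{m-s},\Gamma_{s-m-1})\le s^{3/2}$, or zero if there is none. Equations (20) and (21) give $Y\le C4^{s^*}$. By Eq. (22) and the symmetry $h\to-h$, every moment of $Y$ is bounded uniformly in $L$.

For the self-flattening weight, $\mu(\Omega)\ge\frac12e^{-2\beta m}$, so

$$\Omega/\mu(\Omega)\le2e^{\beta(m-h_{\max})}e^{\beta(m+h_{\min})}.$$

Since $\mu(h_{\max}\le j\mid\text{odd})\le e^{-\Gamma_j}$, Eq. (22) again bounds every moment. This proves the second statement of the theorem.

*The width.* Put $X=w^2-\mu(w^2\mid\text{odd})$. Conditionally on the odd heights, this is a sum of independent centered terms. The Marcinkiewicz–Zygmund inequality and (c) give $\|X\|_p\le C_pL^{-1}\log L$. For both weights, $\Omega/\mu(\Omega)\le L^{C}$. By the Cauchy–Schwarz and Hölder inequalities,

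$$|W_\Omega^2-W^2|\le\|Y\|_2\sqrt{\operatorname{Var}_\mu(w^2)}+C_pL^{C/p-1}\log L.$$

Choose $p>C$ and use Eq. (10). This proves Eq. (4). ∎

## VIII. Hard and soft walls

The calculation in [2] first replaces the heights by real Gaussian variables, confined between hard walls whose separation $d$ has weight $2^{-d}$. It then replaces the walls by a constraint on the root-mean-square height. The double logarithm comes from this second step, as the following exact bound shows.

Take real heights with periodic boundary conditions and stiffness $K_G$, and let $R=h_{\max}-h_{\min}$. Integrating over $d$ and over the vertical position of the surface gives

$$\int2^{-d}(d-R)_+\,\mathrm dd\;\propto\;2^{-R}.$$

This is the self-flattening weight with $\beta=\log2$.

Subtract the mean and write $h_x=\sum_{q\ne0}a_qe^{iq\cdot x}$, so that $w^2=\sum_q|a_q|^2$. Without walls, $|a_q|^2$ has mean

$$\sigma_q^2=[K_GL^2(4-2\cos q_1-2\cos q_2)]^{-1}.$$

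Let $x_\pm$ be the highest and lowest sites. With the weight $e^{-\beta R}$, Gaussian integration by parts gives

$$\langle|a_q|^2\rangle=\sigma_q^2\Big[1-\beta\operatorname{Re}\big\langle a_q(e^{iq\cdot x_+}-e^{iq\cdot x_-})\big\rangle\Big].$$

Since $R$ is convex and even, the Brascamp–Lieb inequality [15] gives $\langle|a_q|^2\rangle\le\sigma_q^2$. Inserting this on the right and summing over $q$,

$$0\le W^2-W_\Omega^2\le2\beta\sum_{q\ne0}\sigma_q^3\;\xrightarrow[L\to\infty]{}\;\frac{2\beta}{(2\pi)^3K_G^{3/2}}\sum_{\mathbf n\in\mathbb Z^2\setminus0}\frac1{(n_1^2+n_2^2)^{3/2}}.\tag{23}$$

So the hard walls give no double logarithm on the torus either. They sit at the scale $\log L$ of the maximum, whereas the second step puts them at the scale $\sqrt{\log L}$ of the width.

The lattice sum in Eq. (23) is about $9.03$. For $\beta=\log2$ and $K_G=0.9$, the limiting bound is below $0.06$. The fitted stiffnesses $0.916$ and $0.988$ in [2] amount to a drift of about $0.026$ between $L=8$ and $L=64$. A bounded correction is large enough to produce this.

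## IX. Roughening transitions

The free surface is flat at low temperature and rough at high temperature [16]. By Eq. (4), $W_\Omega^2$ stays bounded exactly when $W^2$ does. The two surfaces therefore have the same rough phase and the same transition temperature.

The theorem also limits finite-size effects. Define the apparent stiffness by $1/K_{\rm eff}=2\pi W^2/\log L$. At any fixed temperature, including the transition temperature, the constraint changes $1/K_{\rm eff}$ by $O(1/\log L)$. The shift of the transition proposed in [2] was deduced from a relative change $\log\log L/(4\log L)$ in this quantity. That change does not occur.

## X. Summary

For the two dimensional discrete Gaussian surface with pinned edges, the evenness constraint changes the squared width by a bounded amount at every temperature. The correction in Eq. (1) is absent. The dimer point, the softened constraints and the self-flattening surface all behave alike in this respect, which removes the conflict noted in [3] for this model.

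We have not shown that the bounded difference converges. Periodic boundaries are covered only for real heights, and the restricted solid-on-solid model used in the simulations of [2,3] is not covered by the proof.
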